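# An Elementary Proof of Optimal Sampling and Scheduling for Multi-source Status Updates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several sources share a channel with random delay, and the staleness of each source is priced by the same non-decreasing function of its age of information. Bedewy, Sun, Kompella, and Shroff showed that the time-average total penalty is minimized by the Maximum Age First (MAF) scheduler together with the sampler computed by relative value iteration with reduced complexity (RVI-RC). We give a short proof of this theorem that invokes no external result. A counting argument settles the scheduler, and a telescoping sum certifies the sampler. The new observation is that the threshold test of RVI-RC, introduced to save computation, also makes the iteration converge: under the test, a run of longest service times drives every state to one fixed state. The proof also shows that the algorithm stops, and that its output is exactly optimal once the tolerances are small enough.

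## I. Introduction

The age of information measures how old the newest update at a destination is [3]. When updates can be generated at will and the channel delay is random, it may pay to leave the channel idle before sampling again [4], [5]. With several sources, the transmitter must choose both a waiting time and a source after every delivery.

Bedewy, Sun, Kompella, and Shroff [1] solved this joint problem. Their main result [1, Theorem 6] is that the MAF scheduler and the RVI-RC sampler minimize the total-average age-penalty (Ta-AP). Their proof treats the scheduler by stochastic ordering and converts the ratio objective to an additive one. It then obtains Bellman's equation from the theory of communicating Markov decision processes, and derives a threshold test from a vanishing-discount limit and one-sided derivatives of convex functions. Convergence of the iteration is referred to textbook results that call for aperiodicity.

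Our goal is to prove the same theorem directly, in the same model. The contributions are as follows:

- We bound the ages under any policy by counting packets (Proposition 1). No coupling of policies is needed. The companion result of [1] on the penalty at delivery times follows at once (Theorem 2).

- We show that one telescoping sum justifies both the sampler and the bisection that computes it (Lemma 3). The threshold test follows from one inequality applied to the iterates themselves (Proposition 4).

- We show that the threshold test forces geometric convergence (Proposition 5). This step produces the solution of Bellman's equation, so it replaces the existence theory, the discounted problem, and the appeal to aperiodicity.

- We deduce the main theorem (Theorem 6), both for the limiting algorithm considered in [1] and for the algorithm run with positive tolerances.

## II. Related Works

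The closest works are [1] and its conference version [2], which treats the linear penalty. The theorem, the algorithm, the threshold test, and the idea of deriving the test from monotonicity of the value function are theirs. We know of no other proof of the joint result.

The optimality of MAF is usually proved by comparing sorted age vectors after each delivery. This is done in [6], which [1] follows, and recently in [9], which also describes the MAF state by the most recent update times. In slotted systems, the round-robin pattern of greedy scheduling appears in [7], and a lower bound attained by that pattern appears in [8]. Proposition 1 is a counting form of these known facts.

The dynamic programming ideas are classical. The parameter $\beta$ below is Dinkelbach's [10], and bounding an average cost by a Bellman residual goes back to Odoni [11]. White [12] proved convergence of relative value iteration when one state is reached with positive probability in a fixed number of steps under all decisions; see also [13]. We reproduce the short contraction argument. Such Doeblin conditions have been verified for fixed threshold policies in other models, for example in [14]. In a related sampling problem, Li, Wu, Lee, and Sun [15] show that periodicity can prevent convergence, and they modify the iteration. What we believe is new is that the test of [1] already enforces White's condition, at every value of $\beta$ that the bisection needs.

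## III. Model and Formulation

### A. Notations

Vectors are compared componentwise. For a real function $h$ on a finite set, $\|h\|=\max|h|$ and $\operatorname{sp}(h)=\max h-\min h$.

### B. System Model

There are $m$ sources. Packet $i\ge1$ is generated by source $r_i$ at time $S_i$ and delivered at time $D_i$, where

$$D_0=0,\qquad S_{i+1}=D_i+Z_i,\qquad D_{i+1}=S_{i+1}+Y_{i+1}.$$

The waiting times $Z_i$ lie in a finite set $\mathcal Z\subset[0,\infty)$ that contains $0$. The service times $Y_i$ are i.i.d. copies of a random variable $Y$ with finite support $\mathcal Y\subset[0,\infty)$ and positive mean. We write

$$\mu=\mathbb E[Y],\qquad \tau=\mu+\max\mathcal Z,\qquad b=\max\mathcal Y,\qquad p=\mathbb P(Y=b)>0.$$

We represent the given initial ages by packets $1-m,\dots,0$, one for each source, with generation times $S_{1-m}\le\dots\le S_0\le0$. Thus $S_i$ is non-decreasing in $i$.

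Let $U_{l,i}$ be the generation time of the newest packet of source $l$ among those with index at most $i$. During *stage* $i$, the interval $[D_i,D_{i+1})$, the age of source $l$ is $\Delta_l(t)=t-U_{l,i}$. Simultaneous deliveries are processed in index order, so $\Delta_l(D_i^-)$ means $D_i-U_{l,i-1}$, as in [1, Appendix B]. The age-penalty $g:[0,\infty)\to\mathbb R$ is any non-decreasing function.

### C. Decision Policies

A policy $d$ consists of a scheduler, which chooses $r_{i+1}$, and a sampler, which chooses $Z_i$. Both may use the whole history and may randomize. Causality means that $Y_{i+1}$ is independent of these choices and of the history. The *zero-wait* sampler always takes $Z_i=0$.

### D. Optimization Problem

Let $A_n=\mathbb E\big[\sum_{l=1}^m\int_0^{D_n}g(\Delta_l(t))\,dt\big]$. The total-average age-penalty at delivery times (Ta-APD) and the Ta-AP are

$$\Delta_{\text{avg-D}}(d)=\limsup_{n\to\infty}\frac1n\,\mathbb E\Big[\sum_{i=1}^n\sum_{l=1}^m g(\Delta_l(D_i^-))\Big],\qquad \Delta_{\text{avg}}(d)=\limsup_{n\to\infty}\frac{A_n}{\mathbb E[D_n]}.$$

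We minimize each over all causal policies, and put $\Delta^\star=\inf_d\Delta_{\text{avg}}(d)$.

## IV. Optimal Decision Policy

### A. Optimal Scheduler

**Definition 1.** The MAF scheduler always serves a source of largest age, with any rule for ties.

Let $U_{[k],i}$ be the $k$-th largest of $U_{1,i},\dots,U_{m,i}$.

**Proposition 1.** *Under every policy and on every sample path,*

$$U_{[k],i}\le S_{i+1-k},\qquad 1\le k\le m,\ i\ge0.$$

*Equality holds under the MAF scheduler.*

*Proof.* Different sources hold different packets. See Appendix A. ∎

For given waiting times, MAF therefore minimizes the $k$-th smallest age for every $k$ at all times. This is the separation principle of [1].

### B. Optimal Sampler for the Ta-APD

**Theorem 2** ([1, Theorem 2]). *The Ta-APD is minimized by the MAF scheduler with the zero-wait sampler.*

*Proof.* For $i>m$, Proposition 1 bounds the $k$-th smallest age just before delivery $i$:

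$$D_i-U_{[k],i-1}\ \ge\ D_i-S_{i-k}\ \ge\ Y_{i-k}+\dots+Y_i.$$

Both inequalities are equalities under MAF with zero waiting, and the law of the last sum does not depend on the policy. Apply $g$ and average. The first $m$ deliveries do not affect the limit. ∎

### C. Optimal Sampler for the Ta-AP

#### 1) Reformulation

Under any policy, define the state

$$\mathbf s(i)=(D_i-S_i,\ D_i-S_{i-1},\ \dots,\ D_i-S_{i+1-m}).$$

Under MAF, it lists the ages at the start of stage $i$ in increasing order. Under every policy, $\mathbf s(i+1)=F(\mathbf s(i),Z_i,Y_{i+1})$, where for $\mathbf s=(a_1,\dots,a_m)$,

$$F(\mathbf s,z,y)=(y,\ a_1+z+y,\ \dots,\ a_{m-1}+z+y).$$

For $i\ge m$, the $k$-th coordinate of $\mathbf s(i)$ is the sum of the last $k$ service times and the last $k-1$ waiting times. Hence only finitely many states are reachable. Let $\mathcal S$ be a finite set of states that contains $\mathbf s(0)$ and is closed under $F$.

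For $\beta\in\mathbb R$ and $h:\mathcal S\to\mathbb R$, put

$$G(\mathbf s,t)=\sum_{k=1}^m g(a_k+t),\qquad C(\mathbf s,z)=\mathbb E\int_0^{z+Y}\big(G(\mathbf s,t)-\beta\big)\,dt,$$

$$Q_h(\mathbf s,z)=C(\mathbf s,z)+\mathbb E\,h(F(\mathbf s,z,Y)),\qquad Th(\mathbf s)=\min_{z\in\mathcal Z}Q_h(\mathbf s,z).$$

The dependence of $C$, $Q_h$, and $T$ on $\beta$ is left implicit. Proposition 1 and causality give

$$A_n-\beta\,\mathbb E[D_n]\ \ge\ \sum_{i=0}^{n-1}\mathbb E\,C(\mathbf s(i),Z_i),\qquad\text{with equality under MAF.}\tag{1}$$

A *rule* is a map $q:\mathcal S\to\mathcal Z$. Let $\Delta(q)$ be the Ta-AP of MAF with waiting times $Z_i=q(\mathbf s(i))$. The rule is *greedy* for $h$ if $Q_h(\mathbf s,q(\mathbf s))=Th(\mathbf s)$ for all $\mathbf s$.

**Lemma 3.** *Suppose that $\|Th-h-\lambda\|\le\epsilon$ for a constant $\lambda$, and that $q$ is greedy for $h$. Then there are $\theta_1,\theta_2\in[\mu,\tau]$ such that*

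$$\beta+\frac{\lambda-\epsilon}{\theta_1}\ \le\ \Delta^\star\ \le\ \Delta(q)\ \le\ \beta+\frac{\lambda+\epsilon}{\theta_2}.\tag{2}$$

*Proof.* The values of $h$ telescope in (1). See Appendix B. ∎

#### 2) The RVI-RC sampler

The threshold test of [1] compares $\beta$ with $\varphi(\mathbf s)=\mathbb E\,G(\mathbf s,Y)$, a non-decreasing function of $\mathbf s$.

**Algorithm 1** (RVI-RC). The inputs are bounds $\beta_{\rm lo}\le\Delta^\star\le\beta_{\rm hi}$, tolerances $\epsilon_1,\epsilon_2>0$, and a reference state $\mathbf o\in\mathcal S$.

1. Set $\beta=(\beta_{\rm lo}+\beta_{\rm hi})/2$ and $h=0$.
2. For each $\mathbf s$, set $q(\mathbf s)=0$ if $\varphi(\mathbf s)\ge\beta$, and otherwise let $q(\mathbf s)$ minimize $Q_h(\mathbf s,\cdot)$. Set $J(\mathbf s)=Q_h(\mathbf s,q(\mathbf s))$.
3. Set $h_{\rm last}=h$ and then $h=J-J(\mathbf o)$. If $\|h-h_{\rm last}\|>\epsilon_2$, go to Step 2.
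4. If $J(\mathbf o)\ge0$, set $\beta_{\rm lo}=\beta$. Otherwise set $\beta_{\rm hi}=\beta$.
5. If $\beta_{\rm hi}-\beta_{\rm lo}>\epsilon_1$, go to Step 1. Otherwise return $q$.

This is Algorithm 1 of [1], with two slips in the arXiv listing corrected. That listing tests the inner loop before its first pass, when $h=h_{\rm last}$, and it interchanges the two updates of Step 4, contrary to [1, Lemma 3]. One may always start from $\beta_{\rm lo}=mg(0)$, or from $\beta_{\rm lo}=0$ when $g\ge0$.

**Proposition 4.** *If $h$ is non-decreasing, then so is $Th$, and $z=0$ minimizes $Q_h(\mathbf s,z)$ whenever $\varphi(\mathbf s)\ge\beta$.*

*Proof.* Waiting can only enlarge the next state, and it cannot lower the stage cost when $\varphi(\mathbf s)\ge\beta$. See Appendix C. ∎

Fix $\beta$, and let $h_0=0,h_1,\dots$ be the iterates of Steps 2 and 3, continued indefinitely. Let $q_n$ be the rule computed from $h_n$. By Proposition 4 and induction,

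$$h_n\text{ is non-decreasing},\qquad q_n\text{ is greedy for }h_n,\qquad h_{n+1}=Th_n-Th_n(\mathbf o).\tag{3}$$

Now define

$$\mathbf s^*=(b,2b,\dots,mb),\qquad B=\varphi(\mathbf s^*)=\sum_{k=1}^m\mathbb E\,g(kb+Y).$$

The state $\mathbf s^*$ lies in $\mathcal S$, since it is reached by $m$ zero waits and $m$ service times equal to $b$. Let $\Delta_0$ be the Ta-AP of MAF with zero waiting.

**Proposition 5.** *We have $\Delta^\star\le\Delta_0\le B$. For every $\beta\le B$,*

$$\|h_{n+1}-h_n\|\le(1-p^{2m})^{\lfloor n/(2m)\rfloor}\operatorname{sp}(Th_0).$$

*Proof.* After $m$ service times equal to $b$, the test forbids waiting. After $m$ more, the state is $\mathbf s^*$, whatever it was at the start. See Appendix D. ∎

It is therefore enough to search below $B$. In particular, the initialization $\beta_{\rm hi}=\Delta_0$ proposed in [1] is covered, and any larger bound can be replaced by $B$.

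**Theorem 6.** *The Ta-AP is minimized over all causal policies by the MAF scheduler with the RVI-RC sampler. More precisely, let $\beta_{\rm hi}\le B$.*

*(i) If each inner iteration is run to its limit, the bisection converges to $\Delta^\star$. At $\beta=\Delta^\star$, the limit $h$ satisfies $Th=h$, and the rule $q$ that Step 2 computes from $h$ has $\Delta(q)=\Delta^\star$.*

*(ii) With positive tolerances, Algorithm 1 stops, and its output satisfies*

$$\Delta(q)\le\Delta^\star+\eta+\frac{\tau\eta+2\epsilon_2}{\mu},\qquad\text{where }\eta=\epsilon_1+\frac{\epsilon_2}{\mu}.\tag{4}$$

*For all sufficiently small tolerances, $\Delta(q)=\Delta^\star$.*

*Proof.* (i) Fix $\beta\le B$. By Proposition 5 and (3), $h_n$ converges to a non-decreasing function $h$. Since $T$ is continuous, $Th=h+\lambda$, where $\lambda=Th(\mathbf o)$ is the limit of $J(\mathbf o)$. The rule $q$ computed from $h$ is greedy by Proposition 4. By (2) with $\epsilon=0$, the numbers $\lambda$ and $\Delta^\star-\beta$ have the same sign, so Step 4 keeps $\Delta^\star$ in the interval. At $\beta=\Delta^\star$ we get $\lambda=0$, and (2) gives $\Delta(q)=\Delta^\star$.

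(ii) Each inner loop stops by Proposition 5, and each outer pass halves the interval. By (3), Lemma 3 applies at Step 4 to $h_{\rm last}$ and $q$, with $\lambda=J(\mathbf o)$ and $\epsilon=\epsilon_2$. It gives $\Delta^\star\ge\beta-\epsilon_2/\mu$ if $\lambda\ge0$, and $\Delta^\star\le\beta+\epsilon_2/\mu$ if $\lambda<0$. Hence $\Delta^\star$ always lies within $\epsilon_2/\mu$ of $[\beta_{\rm lo},\beta_{\rm hi}]$.

The last $\beta$ is an endpoint of the final interval, so $|\Delta^\star-\beta|\le\eta$. The first inequality of (2) now gives $\lambda\le\tau\eta+\epsilon_2$, and the last gives (4). Finally, there are only finitely many rules, so every suboptimal rule is excluded once the error term in (4) is small enough. ∎

**Remark 1.** In part (ii), the condition $\beta_{\rm hi}\le B$ was used only to show that the inner loop stops. Thus (4) holds for every run that stops, from any valid initial bounds. It also holds, with $\epsilon_2/\kappa$ in place of $\epsilon_2$, for every stopping run of the damped update $h\leftarrow(1-\kappa)h+\kappa(J-J(\mathbf o))$, where $0<\kappa<1$, because this update preserves monotonicity. The damped update is the aperiodicity transformation mentioned in [1]. Proposition 5 shows that it is never needed when $\beta_{\rm hi}\le B$.

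## V. A Numerical Example

Some restriction on $\beta_{\rm hi}$ is necessary for the undamped algorithm to stop. Take $m=2$, $Y\equiv1$, $\mathcal Z=\{0,1\}$, and $g(x)=x$, so that $B=5$. Let $\mathcal S=\{\mathbf s_0,\mathbf s_1\}$, where $\mathbf s_x=(1,2+x)$, and let $\mathbf o=\mathbf s_0$. The action $z$ leads to $\mathbf s_z$.

The initial interval $[0,16]$ gives $\beta=8$. Neither state passes the test, and

$$C(\mathbf s_0,0)=-4,\qquad C(\mathbf s_0,1)=-6,\qquad C(\mathbf s_1,0)=-3,\qquad C(\mathbf s_1,1)=-4.$$

The values $h_n(\mathbf s_1)$ are $0,2,1,2,1,\dots$, so the inner loop never stops if $\epsilon_2<1$.

## VI. Conclusion

We gave a self-contained proof that MAF scheduling and RVI-RC sampling are jointly optimal. It uses a packet count, a telescoping sum, a monotonicity induction, and one contraction estimate. The contraction comes from the algorithm's own threshold test, and it also yields termination and an error bound for positive tolerances.

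## Appendix A: Proof of Proposition 1

After delivery $i$, the $k$ sources with the largest values $U_{l,i}$ hold $k$ different packets with indices at most $i$. One of these indices is at most $i+1-k$. Since generation times are non-decreasing in the index, $U_{[k],i}\le S_{i+1-k}$.

Under MAF, the values $U_{l,i}$ are $S_{i+1-m},\dots,S_i$ in some order. This holds for $i=0$, and it persists because delivery $i+1$ replaces a smallest value by $S_{i+1}$. ∎

## Appendix B: Proof of Lemma 3

For all $\mathbf s$ and $z$ we have $Q_h(\mathbf s,z)\ge Th(\mathbf s)\ge h(\mathbf s)+\lambda-\epsilon$. By causality, every policy therefore satisfies

$$\mathbb E\,C(\mathbf s(i),Z_i)\ \ge\ \lambda-\epsilon+\mathbb E\,h(\mathbf s(i))-\mathbb E\,h(\mathbf s(i+1)).$$

Summing over $i<n$ and using (1),

$$A_n-\beta\,\mathbb E[D_n]\ \ge\ n(\lambda-\epsilon)-2\|h\|.$$

For MAF with the rule $q$, equality holds in (1), and $Q_h(\mathbf s,q(\mathbf s))\le h(\mathbf s)+\lambda+\epsilon$. The same sum gives

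$$A_n-\beta\,\mathbb E[D_n]\ \le\ n(\lambda+\epsilon)+2\|h\|.$$

Divide both bounds by $\mathbb E[D_n]\in[n\mu,n\tau]$ and let $n\to\infty$. This gives (2), where $\theta_1\in\{\mu,\tau\}$ minimizes $(\lambda-\epsilon)/\theta_1$ and $\theta_2\in\{\mu,\tau\}$ maximizes $(\lambda+\epsilon)/\theta_2$. ∎

## Appendix C: Proof of Proposition 4

Both $C$ and $F$ are non-decreasing in $\mathbf s$. Hence so is each $Q_h(\cdot,z)$, and so is their minimum $Th$. Since $F$ is also non-decreasing in $z$,

$$Q_h(\mathbf s,z)-Q_h(\mathbf s,0)\ \ge\ \mathbb E\int_0^z\big(G(\mathbf s,Y+t)-\beta\big)\,dt\ \ge\ z\,(\varphi(\mathbf s)-\beta).$$

The right side is non-negative when $\varphi(\mathbf s)\ge\beta$. ∎

## Appendix D: Proof of Proposition 5

**Step 1: $\Delta_0\le B$.** Use MAF with zero waiting, and let $i\ge m$. Throughout stage $i$, the $k$-th smallest age is at most

$$Y_{i+1-k}+\dots+Y_i+Y_{i+1}\ \le\ Y_i+kb.$$

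The penalty accumulated in the stage is therefore at most $Y_{i+1}G(\mathbf s^*,Y_i)$, whose mean is $\mu B$ by independence. Since $\mathbb E[D_n]=n\mu$, we get $\Delta_0\le B$. The inequality $\Delta^\star\le\Delta_0$ holds by definition.

**Step 2: a common state.** Let $\beta\le B$. If $\mathbf s\ge\mathbf s^*$, then $\varphi(\mathbf s)\ge B\ge\beta$, so $q_n(\mathbf s)=0$ for every $n$.

Start from any state and apply any $2m$ of the rules $q_n$ in succession. With probability $\delta=p^{2m}$, all $2m$ service times equal $b$. On this event, the state after $m$ or more steps is at least $\mathbf s^*$, because its $k$-th coordinate includes $k$ service times. The last $m$ waiting times are therefore zero, and the final state is exactly $\mathbf s^*$.

Let $P_n$ be the transition matrix of $q_n$. We have shown that, in every product of $2m$ of these matrices, all entries of column $\mathbf s^*$ are at least $\delta$.

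**Step 3: contraction.** Put $V_n=T^nh_0$ and $w_n=V_{n+1}-V_n$. Since $T$ commutes with adding constants, (3) shows that $h_n=V_n-V_n(\mathbf o)$ and that $q_n$ is greedy for $V_n$. In $w_{n+1}=TV_{n+1}-TV_n$, evaluate both minima first at $q_{n+1}$ and then at $q_n$. This gives

$$P_{n+1}w_n\ \le\ w_{n+1}\ \le\ P_nw_n.$$

In particular, $\operatorname{sp}(w_n)$ is non-increasing. Iterating $2m$ times and using Step 2,

$$\delta\,w_n(\mathbf s^*)+(1-\delta)\min w_n\ \le\ w_{n+2m}\ \le\ \delta\,w_n(\mathbf s^*)+(1-\delta)\max w_n.$$

Thus $\operatorname{sp}(w_{n+2m})\le(1-\delta)\operatorname{sp}(w_n)$. The claim follows because $w_0=Th_0$ and

$$\|h_{n+1}-h_n\|=\|w_n-w_n(\mathbf o)\|\le\operatorname{sp}(w_n).\qquad∎$$

## References

[1] A. M. Bedewy, Y. Sun, S. Kompella, and N. B. Shroff, "Optimal sampling and scheduling for timely status updates in multi-source networks," *IEEE Trans. Inf. Theory*, vol. 67, 2021. Statement numbers and comparisons refer to arXiv:2001.09863.

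[2] A. M. Bedewy, Y. Sun, S. Kompella, and N. B. Shroff, "Age-optimal sampling and transmission scheduling in multi-source systems," in *Proc. ACM MobiHoc*, 2019. arXiv:1812.09463.

[3] S. Kaul, R. D. Yates, and M. Gruteser, "Real-time status: How often should one update?" in *Proc. IEEE INFOCOM*, 2012.

[4] Y. Sun, E. Uysal-Biyikoglu, R. D. Yates, C. E. Koksal, and N. B. Shroff, "Update or wait: How to keep your data fresh," *IEEE Trans. Inf. Theory*, vol. 63, 2017.

[5] Y. Sun and B. Cyr, "Sampling for data freshness optimization: Non-linear age functions," *J. Commun. Netw.*, vol. 21, 2019.

[6] Y. Sun, E. Uysal-Biyikoglu, and S. Kompella, "Age-optimal updates of multiple information flows," in *Proc. IEEE INFOCOM Workshops*, 2018.

[7] I. Kadota, A. Sinha, E. Uysal-Biyikoglu, R. Singh, and E. Modiano, "Scheduling policies for minimizing age of information in broadcast wireless networks," arXiv:1801.01803, 2018.

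[8] Z. Jiang, B. Krishnamachari, X. Zheng, S. Zhou, and Z. Niu, "Timely status update in massive IoT systems: Decentralized scheduling for wireless uplinks," arXiv:1801.03975, 2018.

[9] X. Wang, J. Zhang, X. Cheng, and Y. Zhao, "Regret for age-of-information scheduling under non-stationary channels," arXiv:2611.39560, 2026.

[10] W. Dinkelbach, "On nonlinear fractional programming," *Management Sci.*, vol. 13, 1967.

[11] A. R. Odoni, "On finding the maximal gain for Markov decision processes," *Oper. Res.*, vol. 17, 1969.

[12] D. J. White, "Dynamic programming, Markov chains, and the method of successive approximations," *J. Math. Anal. Appl.*, vol. 6, 1963.

[13] A. Federgruen, P. J. Schweitzer, and H. C. Tijms, "Contraction mappings underlying undiscounted Markov decision problems," *J. Math. Anal. Appl.*, vol. 65, 1978.

[14] M. Huang and Y. Ma, "Mean field stochastic games with binary action spaces and monotone costs," arXiv:1701.06661, 2017.

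[15] A. Li, S. Wu, G. C. F. Lee, and S. Sun, "From freshness to effectiveness: Goal-oriented sampling for remote decision making," arXiv:2504.19507, 2025.
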